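# A short proof of the pluricanonical theorems for stable log surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a stable log surface with reduced boundary and global index $I$, and let $L=I(K_X+\Delta)$. We give a short proof that $mL$ is base-point-free for $m\ge4$ and very ample for $m\ge5$. Both statements are due to Liu and Rollenske. Our proof uses only classical vanishing theorems on smooth surfaces, the Hodge index theorem, adjunction, and a Briançon–Skoda argument at the singular points.

## 1. Introduction

We work over $\mathbb C$. A *stable log surface* $(X,\Delta)$ consists of a projective demi-normal surface $X$ and a reduced divisor $\Delta$, such that the pair is semi-log-canonical (slc) and $K_X+\Delta$ is ample. The surface $X$ may be reducible. The *index* $I$ is the least positive integer for which
$$L=I(K_X+\Delta)$$
is Cartier. Let $d$ be the minimum of $L^2$ over the irreducible components of $X$. We will see that $d\ge I$.

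**Theorem.**

1. *If $m>1+\frac1I+\frac1d$, then $mL$ is base-point-free. In particular, this holds for $m\ge4$, and for $m\geq3$ unless $I=d=1$.*
2. *If $m\ge5$, then $mL$ is very ample.*

### Previous results

For surfaces with canonical singularities and $\Delta=0$, the bounds $4$ and $5$ are due to Kodaira and Bombieri. They are already sharp there, as $X_{10}\subset\mathbb P(1,1,2,5)$ shows.

For stable log surfaces, Liu and Rollenske [LR1] proved the following.

- $mL$ is free for $m\ge4$. It is free for $m\ge3$ under any of three extra hypotheses, each of which excludes $I=d=1$.
- $mL$ is very ample for $m\ge8$ and birational for $m\ge6$. It is very ample for $m\ge7$, $6$ or $5$ under extra hypotheses on the index, the volumes or the singularities.

The Theorem contains all of these statements. The proof in [LR1] combines a Reider-type theorem of Kawachi, the curve embedding theorem of [CFHR], and a long study of curves on semi-resolutions based on the classification of slc singularities.

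Fujino [Fu] gave another proof of freeness, using quasi-log schemes, and deduced that $12L$ is very ample.

The best known result is the recent theorem of Liu and Rollenske [LR2], which is part (2) above. Its proof builds on [LR1], including the genus estimate for curves proved there. It also uses Fujino's vanishing theorems for slc pairs, Reider-type theorems of Kawachi, Maşek and Langer, and the classification of Gorenstein stable surfaces of volume one. That paper also describes the base points of $3L$ more precisely than part (1) does; we do not reprove that refinement.

### What is new

The contribution of this paper is the proof. It uses none of the results just listed. It needs no pluricanonical curves, no semi-resolutions, no vanishing theorem for slc pairs, and no case analysis through the classification of singularities or surfaces.

The new step is the separation of tangent vectors at a singular point, with maximal ideal $\mathfrak m$. At a point of multiplicity at least $3$, the multiplier ideal of $\mathfrak m^{2-1/I}$ lies in $\mathfrak m^2$ (Corollary 6). Part (1) supplies exactly the positivity needed to apply vanishing to this ideal. Double points and smooth points are handled by the same numerical lemma that proves part (1).

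Several ideas are borrowed, though we prove what we need.

- Treating the boundary and double curve separately comes from [LR1].
- Lemma 1 follows Sakai's approach to Reider's theorem [Sa2]; compare [YZZ] and [En].
- The estimate in Lemma 4 goes back to Kawachi and Maşek [KM].
- The Koszul argument in Lemma 5 is the usual proof of the Briançon–Skoda theorem; see [LT] and [HS].
- Separating jets by combining vanishing with a Seshadri bound is Demailly's method [De].

## 2. Notation and standard facts

Let $\pi\colon\bar X\to X$ be the normalisation, with conductor curves $D\subset X$ and $\bar D\subset\bar X$. Put
$$W=D\cup\Delta,\qquad \bar W=\bar D+\bar\Delta ,$$
where $\bar\Delta$ is the strict transform of $\Delta$. These curves are reduced and possibly empty. The pair $(\bar X,\bar W)$ is log canonical, and $K_{\bar X}+\bar W=\pi^*(K_X+\Delta)$. Since the conductor ideal $\pi_*\mathcal O_{\bar X}(-\bar D)$ lies in $\mathcal O_X$, we have
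$$\mathcal I_W=\pi_*\mathcal O_{\bar X}(-\bar W).\tag{1}$$

A *resolution* $f\colon Y\to X$ is the composite of $\pi$ with a projective resolution of $\bar X$. Thus $Y$ is smooth, with one connected component for each irreducible component of $X$. A $\mathbb Q$-divisor on $Y$ is *exceptional* if $f$ maps its support to a finite set. We write $L$ also for its pullbacks.

Define $\Gamma$ by $K_Y+\Gamma=f^*(K_X+\Delta)$. It is the strict transform of $\bar W$ plus an exceptional $\mathbb Q$-divisor with coefficients at most $1$. On each component of $Y$, the number $L^2/I=L\cdot(K_Y+\Gamma)$ is therefore a positive integer. Hence $d\ge I$.

For an exceptional $\mathbb Q$-divisor $G$, put
$$J(G)=f_*\mathcal O_Y(-\lfloor\Gamma+G\rfloor).$$
By (1) and the normality of $\bar X$, this is an ideal sheaf contained in $\mathcal I_W$ with finite colength. We often use that vanishing of $H^1$ passes from a coherent sheaf to any sheaf containing it with finite colength.

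Besides Riemann–Roch, Serre duality and the Hodge index theorem, we use the following facts.

**(A) Vanishing.** If $P$ is a nef and big $\mathbb Q$-divisor on a smooth projective surface $S$, then $H^i(S,K_S+\lceil P\rceil)=0$ for $i>0$. No normal crossing hypothesis is needed [Sa1, Thm. 5.1]. Also $R^1f_*\omega_Y=0$, by Grauert–Riemenschneider vanishing.

**(B) Zariski decomposition** [Ft]. A big $\mathbb Q$-divisor $M$ on a smooth projective surface can be written $M=P+N$, where $P$ is nef, $N\ge0$, $N^2\le0$, and $P\cdot C=0$ for every component $C$ of $N$. In particular $P^2\ge M^2$.

**(C) Adjunction** [Ko, Thm. 2.31, §4.1, 5.12–5.13]. The curve $\bar W$ is nodal. On its normalisation,
$$(K_{\bar X}+\bar W)|_{\bar W^\nu}\sim_{\mathbb Q}K_{\bar W^\nu}+\operatorname{Diff},$$
where the different $\operatorname{Diff}$ is effective and has coefficient $1$ at the points over the nodes. It is invariant under the gluing involution. That is, its coefficients are constant on the fibres of the finite map $g\colon\bar W^\nu\to W^\nu$.

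**(D) Parameter ideals.** Let $R=\mathcal O_{X,x}$ for a closed point $x$. This is a two-dimensional Cohen–Macaulay ring. Let $\mathfrak q=(u,v)$ be primary to the maximal ideal. Then $\omega_R/\mathfrak q\omega_R$ is a faithful $R/\mathfrak q$-module, and if $R$ is Gorenstein, the socle of $R/\mathfrak q$ is one-dimensional [BH, §§3.2–3.3]. If $\mathfrak q\mathcal O_Y=\mathcal O_Y(-Z)$, then $-Z^2=\dim_{\mathbb C}R/\mathfrak q$, both sides being the multiplicity of $\mathfrak q$ [Fl, §4.3].

Throughout, $m$ is a positive integer and
$$n=m-1/I .$$

## 3. A separation criterion

**Lemma 1.** *Let $G$ be an exceptional $\mathbb Q$-divisor on $Y$. Suppose that on each component of $Y$ one of the following holds:*

- *(a) $nL-G$ is nef and big;*
- *(b) $n>\dfrac{-G^2}{4}+\dfrac1{L^2}$.*

*Then $H^1(X,J(G)(mL))=0$.*

*Proof.* Put $M=mL-K_Y-\Gamma-G$. Then $M\equiv nL-G$ and
$$f_*\mathcal O_Y(K_Y+\lceil M\rceil)=J(G)(mL).$$
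The divisor $\Phi=\lceil M\rceil-M$ is exceptional, with coefficients in $[0,1)$.

It suffices to find an exceptional integral divisor $B\ge0$ with
$$H^1(Y,K_Y+\lceil M\rceil-B)=0.\tag{2}$$
Indeed, the direct image of this line bundle then has no $H^1$, by the Leray spectral sequence, and it has finite colength in $J(G)(mL)$.

We may work on one component of $Y$. In case (a), take $B=0$ and apply (A).

In case (b), put $\delta=-G^2\ge0$. Then $n^2>(\delta/4+1/L^2)^2\ge\delta/L^2$, so $M^2=n^2L^2-\delta>0$. Since $M\cdot L>0$, the divisor $M$ is big. Let $M=P+N$ be its Zariski decomposition. Then $P^2>0$ and
$$\lceil P\rceil=\lceil M\rceil-\lfloor\Phi+N\rfloor .$$
By (A), the divisor $\lfloor\Phi+N\rfloor$ satisfies (2). Choose a minimal integral divisor $B$ that satisfies (2) and $0\le B\le\lfloor\Phi+N\rfloor$. Its support lies in that of $N$. We show that $B$ is exceptional.

Let $C$ be a component of $B$. In the sequence
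$$0\to\mathcal O(K_Y+\lceil M\rceil-B)\to\mathcal O(K_Y+\lceil M\rceil-B+C)\to\omega_C(\lceil M\rceil-B)\to0,$$
the middle term has nonzero $H^1$ by minimality. Hence so does the last term, and duality on $C$ gives $(\lceil M\rceil-B)\cdot C\le0$.

Let $\Phi'$ be the part of $\Phi$ supported on $B$, and put $B'=B-\Phi'\ge0$. The effective divisor $\Phi-\Phi'$ has no component in common with $B'$, so
$$(M-B')\cdot B'=(\lceil M\rceil-B)\cdot B'-(\Phi-\Phi')\cdot B'\le0 .$$
Thus $F=M-2B'$ satisfies
$$F^2=M^2-4(M-B')\cdot B'\ge M^2>0,\qquad P\cdot F=P^2>0 .$$
By the Hodge index theorem, $F$ lies in the positive cone, so $0<L\cdot F=nL^2-2L\cdot B$.

If $B$ is not exceptional, then $L\cdot B\ge1$. The Hodge index theorem then gives
$$L^2(n^2L^2-\delta)\le L^2F^2\le(L\cdot F)^2\le(nL^2-2)^2 .$$
This simplifies to $n\le\delta/4+1/L^2$, contradicting (b). ∎

In the next two statements, $\xi\subset X$ is a subscheme of length one or two, and we assume
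$$n>1\ \text{ if $\xi$ has length one},\qquad n>3\ \text{ if $\xi$ has length two}.\tag{3}$$

**Lemma 2.** *Under (3), $H^1(W,\mathcal I_\xi\mathcal O_W(mL))=0$.*

*Proof.* Let $\nu\colon W^\nu\to W$ be the normalisation. By (C), the set of points where $\operatorname{Diff}$ has coefficient $1$ is $g^{-1}(\Sigma)$ for a reduced divisor $\Sigma$ on $W^\nu$. Hurwitz's formula gives
$$g^*(K_{W^\nu}+\Sigma)\le K_{\bar W^\nu}+g^{-1}(\Sigma)_{\rm red}\le K_{\bar W^\nu}+\operatorname{Diff}.$$
So on a component $C$ of $W^\nu$, with $\lambda=\deg L|_C\ge1$, we have
$$\deg(K_C+\Sigma|_C)\le\lambda/I,\qquad\text{and hence}\qquad\deg\Sigma|_C\le\lambda+2\le3\lambda .\tag{4}$$

We claim that $\mathfrak c=\nu_*\mathcal O_{W^\nu}(-\Sigma)$ is contained in $\mathcal O_W$. Let $h$ be a section of $\mathfrak c$ over an affine open set $U\subset X$. Its pullback $g^*h$ vanishes over the nodes of $\bar W$, so it is a regular function on $\bar W\cap\pi^{-1}(U)$. Extend it to a function $\tilde h$ on the affine scheme $\pi^{-1}(U)$. Away from the finitely many singular points of $W$, the function $h$ lifts locally to $\mathcal O_X$, and such a lift differs from $\tilde h$ by a section of (1). So $\tilde h$ lies in $\mathcal O_X$ outside a finite set, and hence everywhere, because $X$ is $S_2$. Its restriction to $W$ is $h$. This proves the claim.

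Thus $\mathfrak c$ is an ideal of $\mathcal O_W$ that vanishes on $\nu(\Sigma)$, and $W$ is smooth outside $\nu(\Sigma)$. Define a divisor $T$ on $W^\nu$ as follows.

- If $\xi$ is non-reduced and supported at a point of $\nu(\Sigma)$, put $T=\Sigma$. Note that then $\nu_*\mathcal O(-2\Sigma)=\mathfrak c^2\subset\mathcal I_\xi\mathcal O_W$.
- Otherwise, let $T$ be the part of the scheme $\xi\cap W$ outside $\nu(\Sigma)$.

In both cases $\nu_*\mathcal O(-\Sigma-T)\subset\mathcal I_\xi\mathcal O_W$, with finite colength. Moreover $\deg T|_C\le\lambda$ if $\xi$ has length one, and $\deg T|_C\le3\lambda$ if $\xi$ has length two. By (3) and (4),
$$\deg(mL-\Sigma-T)|_C-\deg K_C\ \ge\ n\lambda-\deg T|_C\ >\ 0 .$$
Hence $H^1(W^\nu,mL-\Sigma-T)=0$, and the lemma follows. ∎

**Proposition 3.** *Assume (3). Suppose that on some resolution there is an exceptional $\mathbb Q$-divisor $G$ that satisfies the hypothesis of Lemma 1 and has $J(G)\subset\mathcal I_\xi$. Then $H^0(X,mL)\to H^0(\xi,mL|_\xi)$ is surjective.*

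*Proof.* Twist the sequence
$$0\to\mathcal I_W\cap\mathcal I_\xi\to\mathcal I_\xi\to\mathcal I_\xi\mathcal O_W\to0$$
by $mL$. The first term contains $J(G)(mL)$ with finite colength, so it has no $H^1$ by Lemma 1. The last term has no $H^1$ by Lemma 2. Hence $H^1(X,\mathcal I_\xi(mL))=0$. ∎

Exceptional divisors have non-positive square on every component of $Y$. So (b) holds on all components as soon as $n>-G^2/4+1/d$, with $G^2$ computed on the whole of $Y$.

## 4. Base-point-freeness

**Lemma 4.** *Let $\xi$ consist of $k$ distinct reduced points. On some resolution there is an exceptional $\mathbb Q$-divisor $G$ with $J(G)\subset\mathcal I_\xi$ and $-G^2\le4k$.*

*Proof.* Points of $W$ need no attention, since $J(G)\subset\mathcal I_W$ for every $G$. Obtain $Y$ from the minimal resolution of $\bar X$ by blowing up those points of $\xi\setminus W$ at which $X$ is smooth.

For $x\in\xi\setminus W$, let $E$ be the reduced fibre over $x$, which is a connected curve. Let $\Gamma_x$ be the part of $\Gamma$ supported on $E$, and put $G_x=E-\Gamma_x\ge0$. Let $G=\sum G_x$. Near $E$ we have $\Gamma+G=E$, so the sections of $J(G)$ vanish at $x$. The $G_x$ have disjoint supports, so it remains to show that $-G_x^2\le4$.

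If $x$ is smooth, then $G_x=2E$ and $-G_x^2=4$. If $x$ is singular, every component $C$ of $E$ satisfies $K_Y\cdot C\ge0$ and $G_x\cdot C=(K_Y+E)\cdot C$. Therefore
$$-G_x^2=-G_x\cdot(K_Y+E)\le-G_x\cdot E=-(K_Y+E)\cdot E=2-2p_a(E)\le2 .\qquad∎$$

*Proof of part (1) of the Theorem.* The hypothesis says that $n>1+1/d$. Apply Proposition 3 to a point of $X$, with $G$ as in Lemma 4. Condition (b) holds because $-G^2\le4$. ∎

Taking $G=0$ and using condition (a) instead, we also obtain:
$$\text{if } m-1/I>1,\text{ then } |mL|\text{ has no base point on }W.\tag{5}$$

## 5. The local lemma

Fix a closed point $x\in X$, with local ring $(R,\mathfrak m)$. We identify an $\mathfrak m$-primary ideal with the corresponding ideal sheaf on $X$. Put
$$t=2-1/I .$$

**Lemma 5.** *Let $\mathfrak q=(u,v)$ be $\mathfrak m$-primary, and let $Y$ be a resolution with $\mathfrak q\mathcal O_Y=\mathcal O_Y(-Z)$.*

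- *(i) We have $J(2Z)\subset\mathfrak q$.*
- *(ii) If also $\mathfrak m\mathcal O_Y=\mathcal O_Y(-Z)$ and $-Z^2\ge3$, then $J(tZ)\subset\mathfrak q+\mathfrak m^2$.*

*Proof.* We work over $\operatorname{Spec}R$ and view elements of $\omega_R$ as rational $2$-forms on $Y$. Thus $f_*\omega_Y\subset\omega_R$. Since $u,v$ generate $\mathcal O_Y(-Z)$, the Koszul complex
$$0\to\omega_Y\to\omega_Y(-Z)^{\oplus2}\xrightarrow{(u,v)}\omega_Y(-2Z)\to0$$
is exact. As $R^1f_*\omega_Y=0$, we get
$$f_*\omega_Y(-2Z)=\mathfrak q\,f_*\omega_Y(-Z)\subset\mathfrak q\,\omega_R .$$
By the faithfulness in (D), for $h\in R$ this gives
$$h\,\omega_R\subset f_*\omega_Y(-2Z)\quad\Longrightarrow\quad h\in\mathfrak q.\tag{6}$$

Let $s\in\mathbb Q$, $h\in J(sZ)$ and $w\in\omega_R$. On every component of $Y$ where $hw\neq0$,
$$\operatorname{div}(hw)\ \ge\ \lfloor sZ+\Gamma\rfloor+\operatorname{div}(w)\ =\ \lfloor sZ+\Gamma+\operatorname{div}(w)\rfloor .\tag{7}$$
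The power $w^I$ is a section of $\omega_X(\Delta)^{[I]}=\mathcal O_X(L)$. The pullback of this section has divisor $I(\Gamma+\operatorname{div}(w))$. In particular $\Gamma+\operatorname{div}(w)\ge0$, so (6) and (7) with $s=2$ prove (i).

For (ii), suppose first that $R$ is not Gorenstein. Then $w^I$ never generates $\mathcal O_X(L)$ at $x$. Otherwise $w$ would generate $\omega_X(\Delta)$, and hence its subsheaf $\omega_X$, in codimension one near $x$. Since $R$ is $S_2$, this would give $\omega_R=Rw$.

So $w^I\in\mathfrak m\,\mathcal O_X(L)$ for every $w\in\omega_R$, and therefore
$$\Gamma+\operatorname{div}(w)\ge Z/I .$$
Since $t+1/I=2$, formulas (6) and (7) with $s=t$ give $J(tZ)\subset\mathfrak q$.

Now suppose that $R$ is Gorenstein. As $t\ge1$, we have
$$\mathfrak m\,J(tZ)\subset\mathfrak m\,J(Z)\subset J(2Z)\subset\mathfrak q .$$
So $J(tZ)$ maps into the socle of $A=R/\mathfrak q$. By (D), this socle is one-dimensional, so it lies in every nonzero ideal of $A$. Finally $\mathfrak m^2A\ne0$, since otherwise the socle would contain $\mathfrak mA$, which has dimension $-Z^2-1\ge2$. Thus $J(tZ)\subset\mathfrak q+\mathfrak m^2$. ∎

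**Corollary 6.** *Let $x$ be a singular point of $X$, and let $\mathfrak m\mathcal O_Y=\mathcal O_Y(-Z)$. Then $J(2Z)\subset\mathfrak m^2$. If $-Z^2\ge3$, then $J(tZ)\subset\mathfrak m^2$.*

*Proof.* Choose a vector subspace $V\subset\mathfrak m$ that maps isomorphically onto $\mathfrak m/\mathfrak m^2$. It generates $\mathcal O_Y(-Z)$ along $f^{-1}(x)$. This fibre has dimension one, so two general elements $u,v\in V$ also generate $\mathcal O_Y(-Z)$ along it, and hence over $\operatorname{Spec}R$. Thus Lemma 5 applies to $\mathfrak q=(u,v)$.

Since $x$ is singular, $\dim V\ge3$. So a given $h\in R\setminus\mathfrak m^2$ lies outside $(u,v)+\mathfrak m^2$ for general $u,v$. Both assertions follow. ∎

## 6. Very ampleness

Let $m\ge5$, so that $n\ge4$. We must show that $|mL|$ separates every subscheme $\xi$ of length two. By Proposition 3, it suffices to find $G$ with $J(G)\subset\mathcal I_\xi$ that satisfies (a) or (b). Note that (b) holds whenever $-G^2\le8$.

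**Case 1: $\xi$ is reduced.** Take $G$ from Lemma 4.

**Case 2: $\xi$ is non-reduced and supported at a smooth point of $X$.** Then $\mathcal I_\xi$ is locally generated by two elements. Choose $Y$ with $\mathcal I_\xi\mathcal O_Y=\mathcal O_Y(-Z)$, and take $G=2Z$. We have $J(G)\subset\mathcal I_\xi$ by Lemma 5(i), and $-G^2=8$ by (D).

In the remaining cases $\xi$ is supported at a singular point $x$, so $\mathfrak m^2\subset\mathcal I_\xi$. Choose $Y$ with $\mathfrak m\mathcal O_Y=\mathcal O_Y(-Z)$.

**Case 3: $-Z^2\le2$.** Take $G=2Z$. Then $J(G)\subset\mathfrak m^2$ by Corollary 6, and $-G^2\le8$.

**Case 4: $-Z^2\ge3$.** Take $G=tZ$. Then $J(G)\subset\mathfrak m^2$ by Corollary 6. We verify (a). Define $a$ by the following table.

| | $I=1$ | $I=2$ | $I\ge3$ |
|---|---|---|---|
| $a$ | $4$ | $3$ | $2$ |
| $ta$ | $4$ | $9/2$ | $4-2/I$ |
| $5-1/I$ | $4$ | $9/2$ | $5-1/I$ |

Since $a>1+2/I\ge1+1/I+1/d$, part (1) shows that $aL$ is base-point-free. It is ample, so it defines a finite morphism.

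It follows that $aL-Z$ is nef. Indeed, for a non-exceptional irreducible curve $C\subset Y$, some section of $aL$ vanishes at $x$ but not identically on $f(C)$. Its pullback vanishes along $Z$, so $(aL-Z)\cdot C\ge0$. For exceptional $C$, we have $-Z\cdot C\ge0$ because $\mathfrak m$ generates $\mathcal O_Y(-Z)$.

By the table, $n\ge ta$. Hence
$$nL-G=t(aL-Z)+(n-ta)L$$
is nef, and it is big on every component if $n>ta$. This proves part (2) for all $m\ge6$, and for $m=5$ when $I\ge3$.

It remains to show, for $I\le2$, that $aL-Z$ is big on every component $S$ of $Y$. Put $b=a-1$, so that $b>1+1/I$.

*Claim. The image of $H^0(X,bL)\to H^0(S,bL)$ has dimension at least $2$.*

Granting the Claim, some section of $bL$ vanishes at $x$ and is nonzero on $S$. Then $bL-Z$ is linearly equivalent to an effective divisor on $S$, and $aL-Z=L+(bL-Z)$ is big there.

To prove the Claim, suppose first that $f(S)$ contains a component of $W$. By (5), the ample system $|bL|$ has no base point on this curve. So its sections already span a space of dimension at least $2$ on the curve.

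Otherwise $\Gamma|_S$ is exceptional. On $S$, put
$$F_k=kL-\lfloor\Gamma\rfloor=K_S+\lceil kL-K_S-\Gamma\rceil .$$
By (A), the divisors $F_{b-1}$ and $F_b$ have no higher cohomology. Riemann–Roch gives
$$h^0(F_b)-h^0(F_{b-1})=\tfrac12L\cdot(F_b+F_{b-1}-K_S)=\tfrac12\bigl(2b-1-\tfrac1I\bigr)L^2>1 .$$
Extended by zero to the other components of $Y$, the sections of $F_b$ are sections of $J(0)(bL)\subset\mathcal O_X(bL)$. This proves the Claim, and completes the proof of the Theorem. ∎
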